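\documentclass[a4paper,reqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\tr}{tr}

\title{Extremal solutions of fully nonlinear equations\\ and the Hardy constant of Pucci's operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the boundedness of the extremal solution of
$$F(D^2u)+\mu f(u)=0\ \hbox{ in }\Omega\subset\R^N,\qquad u=0\ \hbox{ on }\partial\Omega,$$
where $F$ is uniformly elliptic and $f$ is positive, nondecreasing, convex and superlinear. Let $\Omega$ be a convex domain of double revolution. For Pucci's operator $\M^-$ we prove boundedness for every $f$ when the effective dimension $\tilde N_-$ is less than $10$. For $f(u)=e^u$ and either operator $\M^\pm$, we prove it when $\tilde N_\pm<10$. These conditions are optimal for $N\ge3$, and they are the ones predicted by the Hardy constant of $\M^\pm$. In convex $C^1$ domains without symmetry, we prove boundedness for $N\le9$ for all homogeneous, rotationally invariant operators with ellipticity ratio close to one.
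\end{abstract}

\section{Introduction}

We consider the Dirichlet problem
\begin{equation}\label{P}
\left\{\begin{array}{cl}
F(D^2u)+\mu f(u)=0&\hbox{ in }\Omega\\
u=0&\hbox{ on }\partial\Omega
\end{array}\right.
\end{equation}
in a bounded Lipschitz domain $\Omega\subset\R^N$, $N\ge2$. Here $F$ is a fully nonlinear uniformly elliptic operator, $\mu>0$, and
\begin{equation}\label{f}
f:[0,\infty)\to(0,\infty)\ \hbox{ is nondecreasing and convex},\qquad \lim_{\tau\to\infty}f(\tau)/\tau=\infty .
\end{equation}
Let $\mu^*\in(0,\infty)$ be the supremum of the values $\mu$ for which \eqref{P} has a nonnegative viscosity solution in $C(\overline\Omega)$. For $\mu<\mu^*$, monotone iteration from zero gives the \emph{minimal solution} $u_\mu$, which lies below every nonnegative supersolution. The increasing limit $u^*=\lim_{\mu\uparrow\mu^*}u_\mu$ is the \emph{extremal solution}. The question is whether $u^*$ is bounded, in which case it solves \eqref{P} for $\mu=\mu^*$. We will see that, for Pucci's operators, the answer is tied to the principal eigenvalue with potential $|x|^{-2}$ in a punctured ball.
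\smallskip

We first review the case $F(D^2u)=\Delta u$. If $f(u)=e^u$, then $u^*$ is bounded for $N\le9$ \cite{CR}, whereas $u^*=-2\log|x|$ in the unit ball for $N\ge10$ \cite{JL}. As explained in \cite{BV}, the threshold comes from comparing the linearized potential $2(N-2)|x|^{-2}$ with the Hardy constant $(N-2)^2/4$. Brezis \cite{B} asked whether $u^*$ is bounded in low dimensions for every $f$. This was proved for $N\le4$ in \cite{Ne,C,V}, for balls and $N\le9$ in \cite{CCa}, and for convex domains of double revolution and $N\le7$ in \cite{CRO}. Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} finally proved it for $N\le 9$ in all smooth domains. We refer to \cite{FF} for recent progress on singular sets, and to \cite{CG,E} for non-selfadjoint linear operators with regular coefficients.

The nonradial results above use the stability of $u_\mu$ through an integral inequality. For a fully nonlinear equation the linearized operator is in nondivergence form, and its coefficients have no a priori modulus of continuity, so that this tool is missing. To our knowledge, the optimal range was not known in any class of nonradial domains.
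\smallskip

We always assume that, for some $0<\lambda\le\Lambda$,
\begin{equation}\label{F}
\lambda\tr M'\le F(M+M')-F(M)\le\Lambda\tr M',\qquad F(tM)=tF(M),
\end{equation}
for all symmetric matrices $M$, $M'$ with $M'\ge0$ and all $t\ge0$. The main examples are Pucci's operators
$$\M^+(M)=\Lambda\tr M^+-\lambda\tr M^-,\qquad \M^-(M)=\lambda\tr M^+-\Lambda\tr M^-,$$
whose effective dimensions are
$$\tilde N_+=\frac\lambda\Lambda(N-1)+1,\qquad \tilde N_-=\frac\Lambda\lambda(N-1)+1 .$$
Assuming $\tilde N_+>2$, Birindelli, Demengel and Leoni \cite{BDL} computed the Hardy constants of these operators, that is, their principal eigenvalues with potential $|x|^{-2}$ in the punctured ball:
$$\bar\lambda_2(\M^+)=\Lambda\frac{(\tilde N_+-2)^2}4,\qquad \bar\lambda_2(\M^-)=\lambda\frac{(\tilde N_--2)^2}4 .$$
The function $u=-2\log|x|$ solves $\M^\pm(D^2u)+\mu_\pm e^u=0$ with $\mu_+=2\Lambda(\tilde N_+-2)$ and $\mu_-=2\lambda(\tilde N_--2)$. One has $\mu_\pm\le\bar\lambda_2(\M^\pm)$ exactly when $\tilde N_\pm\ge10$, which suggests that $\tilde N_\pm=10$ is critical.

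Following \cite{CRO}, we say that $\Omega$ is \emph{of double revolution} if it is invariant under $O(k)\times O(N-k)$ for some $k$. We allow any $1\le k\le N-1$, so that spheroids, circular cylinders and planar domains with two orthogonal axes of symmetry are included. Our first result holds for every nonlinearity.

\begin{theo}\label{T1}
Let $\Omega$ be a bounded convex domain of double revolution and let $f$ satisfy \eqref{f}. Then $u^*$ is bounded in each of the following cases:
\begin{itemize}
\item[(i)] $F=\M^-$ and $\tilde N_-<10$;
\item[(ii)] $F=\M^+$ and $N\le9$.
\end{itemize}
\end{theo}

The proof uses no integral form of stability, and it has three parts. The first is a pointwise estimate $|\nabla u|\le C\phi$, where $\phi$ is any normalized positive supersolution of the linearized equation (Theorem \ref{grad}). It requires no symmetry and is uniform in $f$. The second is a symmetry result (Theorem \ref{sym}): an unbounded $u^*$ produces a blow-up limit which is recurrent under dilations, and this limit is radial or cylindrical. Here recurrence replaces the monotonicity formula, which is not available. The third is a pointwise counterpart of the radial argument of \cite{CCa}, and it rules out these limits.

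For the exponential we determine the threshold for both operators. In particular, Theorem \ref{T1}(i) is optimal for every $N\ge3$.

\begin{theo}\label{T2}
Let $f(u)=e^u$ and $F=\M^\pm$.
\begin{itemize}
\item[(i)] If $\tilde N_\pm<10$, then $u^*$ is bounded in every bounded convex domain of double revolution.
\item[(ii)] If $\tilde N_\pm\ge10$, $N\ge3$ and $\Omega$ is the unit ball, then $u^*=-2\log|x|$.
\end{itemize}
\end{theo}

Note that for $\M^+$ statement (i) allows arbitrarily large $N$. Finally, for operators near the Laplacian we need neither symmetry of $\Omega$ nor convexity of $F$.

\begin{theo}\label{T3}
Let $N\le9$. There exists $\delta=\delta(N)>0$ such that, if $F$ satisfies \eqref{F} with $\Lambda\le(1+\delta)\lambda$ and $f$ satisfies \eqref{f}, then $u^*$ is locally bounded in $\Omega$. If moreover $F$ is rotationally invariant and $\Omega$ is convex and $C^1$, then $u^*$ is bounded.
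\end{theo}

This theorem is deduced from \cite{CFRS} by compactness. Some restriction on $\Lambda/\lambda$ is necessary: by Theorem \ref{T2}(ii), the conclusion fails for $N\ge3$ and $\Lambda/\lambda\ge9/(N-1)$.

Three questions are left open. We do not know whether the symmetry of $\Omega$ can be dropped in the whole range $\tilde N_-<10$. We do not determine the threshold for $\M^+$ and general $f$ when $N\ge10$. We also make no claim of optimality when $N=2$.

\section{The case of general $f$: proof of Theorem \ref{T1}}

We use freely the weak Harnack inequality, the strong maximum principle, Hopf's lemma and the interior estimates for convex or concave equations; see \cite{CC}.

\subsection{Supersolutions and a gradient estimate}

Put $b=N\Lambda/\lambda$. Given a function $u$ and concentric balls $B_r$, centered at the origin unless otherwise stated, we write
$$m(r)=\min_{\overline B_r}u,\qquad \omega(r)=m(r)-m(2r).$$
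In this subsection the positive constants $c,C$ depend only on $N,\lambda,\Lambda$. The first statement below is the Hadamard property of \cite{CL}.

\begin{lemme}\label{super}
Let $u\in C^2(B_R)$ satisfy $\M^-(D^2u)\le0$, and let $4r<R$.
\begin{itemize}
\item[(i)] $m(\rho)$ is a concave nondecreasing function of $\rho^{-b}$. In particular $\omega(r)\le2^b\omega(2r)$. If $u\ge0$, then $m(\rho)\le2(\rho'/\rho)^bm(\rho')$ for $\rho\le\rho'\le R/2$.
\item[(ii)] If $\M^-(D^2u)\le-\kappa\le0$ in $B_{2r}$, then $\kappa r^2\le C\omega(r)$.
\item[(iii)] If $\omega(2r)<2\omega(r)$, then $|\nabla u|\ge c\,\omega(r)/r$ on a subset of $B_{3r}$ of measure at least $cr^N$.
\end{itemize}
\end{lemme}

\begin{proof}
Since $\M^-(D^2|x|^{-b})\ge0$, comparison in annuli gives (i). Comparison with $m(2r)+\kappa(4r^2-|x|^2)/(2N\Lambda)$ gives (ii).

For (iii) we may assume $r=1$, $m(1)=1$, $m(2)=0$ and $m(4)>-2$. Let $\pi(x)=16(|x|-5/2)^2$, and let $\bar x$ minimize $u+\pi$ on $\{2\le|x|\le3\}$. Then $\pi(\bar x)\le2$, so $\bar x$ is at a fixed distance from the boundary. Moreover $u(\bar x)=m(|\bar x|)$, and (i) gives $|\nabla u(\bar x)|\ge c$. For $\zeta$ in a small ball of fixed radius, the function
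$$u(x)+\pi(x)+|x-\bar x|^2-\zeta\cdot(x-\bar x)$$
has a minimum point $x$ with $|x-\bar x|\le|\zeta|$. At this point $|\nabla u(x)-\nabla u(\bar x)|\le C|\zeta|$ and $D^2u\ge-CI$. The differential inequality then gives $|D^2u(x)|\le C$. We conclude by applying the area formula to the map $x\mapsto\nabla(u+\pi)(x)+2(x-\bar x)$ on the set of these points.
\end{proof}

In particular, if $\M^-(D^2u)+f(u)\le0$ with $f\ge0$ nondecreasing, then
\begin{equation}\label{fbound}
f(m(2r))\le C\,\omega(r)\,r^{-2}.
\end{equation}
When $u\ge0$ we have $\omega(r)\le2^bm(2r)$. By superlinearity, it follows that on every ball contained in $\Omega$ the infimum of $u_\mu$ stays bounded as $\mu\uparrow\mu^*$.

Let now $G$ be a smooth operator with ellipticity constants $\lambda,\Lambda$ and $G(0)=0$, not necessarily homogeneous. Let $u$ be a smooth solution of $G(D^2u)+f(u)=0$, where $f$ is smooth, nonnegative and nondecreasing. We put $A=DG(D^2u)$, $L=\tr(AD^2\,\cdot\,)$ and $\langle p,q\rangle_A=Ap\cdot q$. We call $u$ \emph{stable} if there is a $C^2$ function $\phi$ such that
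\begin{equation}\label{stab}
\phi>0,\qquad L\phi+f'(u)\phi\le0 .
\end{equation}
Note that $\M^-(D^2\phi)\le0$. Where $g=|\nabla u|>0$, let $\nu=\nabla u/g$ and $|D\nu|_A^2=\sum_i|\nabla\nu_i|_A^2$. Differentiating the equation gives
$$Lg+f'(u)g=|D\nu|_A^2\,g,$$
which is the identity behind the inequality of Sternberg and Zumbrun \cite{SZ}. Hence
$$L\log(g/\phi)\ge|D\nu|_A^2-|\nabla\log g|_A^2+|\nabla\log\phi|_A^2 .$$
Consequently, if $w$ is $C^2$, then at any local maximum of $\log(g/\phi)+w$ one has
\begin{equation}\label{touch}
|D\nu|_A^2+2\langle\nabla\log g,\nabla w\rangle_A+|\nabla w|_A^2+Lw\le0 .
\end{equation}

\begin{theo}\label{grad}
Let $u$ be as above and let \eqref{stab} hold in a neighborhood of $\overline B_{8r}$. Then
$$|\nabla u|\le C\,\frac{m(r)-m(8r)}r\;\frac{\phi}{\min_{\overline B_{2r}}\phi}\qquad\hbox{in }B_r .$$
\end{theo}

\begin{proof}
We may assume that $u$ is not constant in $B_r$, and that $r=1$, $m(8)=1$, $m(1)=2$ and $\min_{\overline B_2}\phi=1$. Set
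$$\chi=1-|x|^2/4,\qquad q=4b+1,\qquad w=u^{-\epsilon}+q\log\chi,$$
where $0<\epsilon\le1/(2b)$ will be fixed below. Let $x_0\in B_2$ maximize $e^wg/\phi$. Since $0<u^{-\epsilon}\le1$, it is enough to prove $\chi^qg\le C$ at $x_0$.

Let $\kappa=|D\nu|$. We have $D^2u=u_{\nu\nu}\,\nu\otimes\nu+O(g\kappa)$, and $\M^-(D^2u)\le0$ gives $u_{\nu\nu}\le Cg\kappa$. Thus, for some $\beta\ge0$,
$$D^2u/g=-\beta\,\nu\otimes\nu+O(\kappa),\qquad\nabla\log g=-\beta\nu+O(\kappa).$$
With $y=\epsilon u^{-1-\epsilon}g$ one has $\nabla u^{-\epsilon}=-y\nu$ and $D^2u^{-\epsilon}\ge-yD^2u/g+\epsilon^{-1}y^2\nu\otimes\nu$. So \eqref{touch} gives, at $x_0$,
$$\lambda\left(\kappa^2+3\beta y+\epsilon^{-1}y^2\right)\le C\kappa y+C(\beta+\kappa)\chi^{-1}+C\chi^{-2}.$$
For $\epsilon$ small this forces $y\le C/\chi$, that is,
\begin{equation}\label{g1}
g(x_0)\le C\,u(x_0)^{1+\epsilon}/\chi(x_0).
\end{equation}

Now center $m$ and $\omega$ at $x_0$, and let $\rho\le\chi(x_0)/8$. In $B_{4\rho}(x_0)$ we have $\chi\ge\chi(x_0)/2$, hence $g\le Cg(x_0)\phi/\phi(x_0)$. By the weak Harnack inequality, each subset of $B_{3\rho}(x_0)$ of measure $c\rho^N$ contains a point where $\phi\le C\phi(x_0)$. Lemma \ref{super}(iii) therefore gives
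$$\omega(\rho)\le\tfrac12\omega(2\rho)+C\rho\,g(x_0).$$
We sum this over the radii $2^{-i}\rho$, $i\ge0$. Since $m(3)\le2$, Lemma \ref{super}(i) yields
$$u(x_0)\le2m(2\rho)+C\rho\,g(x_0)\le C\rho^{-b}+C\rho\,g(x_0).$$
Take $\rho=c\,\chi(x_0)u(x_0)^{-\epsilon}$ with $c$ small. By \eqref{g1} the last term is at most $u(x_0)/2$. As $b\epsilon\le1/2$, we obtain $u(x_0)\le C\chi(x_0)^{-2b}$, and then \eqref{g1} gives $g(x_0)\le C\chi(x_0)^{-q}$.
\end{proof}

\subsection{Regularization and blow-up limits}

Until the end of Section 3, $F$ is one of Pucci's operators. Thus $F(M)=\tr h(M)$ with $h(\tau)=a_+\tau^+-a_-\tau^-$, where $(a_+,a_-)=(\Lambda,\lambda)$ for $\M^+$ and $(a_+,a_-)=(\lambda,\Lambda)$ for $\M^-$. We put $\hat h(\tau)=-h(-\tau)$ and
$$F_\epsilon(M)=\tr h_\epsilon(M),\qquad h_\epsilon(\tau)=\frac{a_++a_-}2\,\tau+\frac{a_+-a_-}2\left(\sqrt{\tau^2+\epsilon^2}-\epsilon\right).$$
The operator $F_\epsilon$ is smooth, convex or concave, has ellipticity constants $\lambda,\Lambda$, and satisfies $|F_\epsilon-F|\le C\epsilon$. If $\epsilon_j\to0$ and $M_j\to M$, the limit points of $DF_{\epsilon_j}(M_j)$ belong to
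$$\mathcal A(M)=\{A\ :\ \lambda I\le A\le\Lambda I,\ AM=h(M)\}.$$

For $x=(x',x'')\in\R^k\times\R^{N-k}$ we write $s=|x'|$, $t=|x''|$, and $Q=\{s>0,\,t>0\}$. Let $\mathcal S(R,\epsilon)$ be the set of smooth stable solutions $u=u(s,t)$ of $F_\epsilon(D^2u)+f(u)=0$ in $B_R$ which are nonincreasing in $s$ and in $t$. Here $f$ ranges over all smooth, positive, nondecreasing, convex functions on an interval. For such $u$,
\begin{equation}\label{box}
m(|x|)\le u(x)\le m(\min\{s,t\}).
\end{equation}
Moreover, the rescaling $(u(rx)-m(2r))/\omega(r)$ belongs to $\mathcal S(R/r,\epsilon r^2/\omega(r))$.

\begin{lemme}\label{approx}
Let $\Omega$ be as in Theorem \ref{T1}, $\overline B_R\subset\Omega$ and $0<\mu'<\mu<\mu^*$. Let $f_\epsilon$ be a mollification of $f$ by right translates of size at most $\epsilon$. For small $\epsilon$, the equation $F_\epsilon(D^2u)+\mu f_\epsilon(u)=0$ has a solution $u\in\mathcal S(R,\epsilon)$ with $u\ge u_{\mu'}$.
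\end{lemme}

\begin{proof}
Fix $\mu''\in(\mu,\mu^*)$. Since $f(0)>0$, for small $\epsilon$ the function $u_{\mu''}$ is a supersolution of the regularized Dirichlet problem in $\Omega$. So this problem has a minimal solution $u\le u_{\mu''}$, which is smooth in $\Omega$. For small $\epsilon$, $u$ is in turn a supersolution of \eqref{P} with parameter $\mu'$, so $u\ge u_{\mu'}$. By minimality $u=u(s,t)$, and the monotonicity follows from the moving plane method \cite{BN,DS}.

The minimal solutions $\tilde u$ of the regularized problem with parameters $\tilde\mu\uparrow\mu$ converge to $u$, smoothly in $\Omega$. The differences $u-\tilde u$ are positive supersolutions for linear operators whose coefficients converge to those of $L+\mu f_\epsilon'(u)$. Hence the latter operator has a nonnegative principal eigenvalue in $B_R$, see \cite{BNV}. Its principal eigenfunction shows that $u$ is stable.
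\end{proof}

\begin{lemme}\label{doubling}
If $u\in\mathcal S(R,\epsilon)$ and $10r\le R$, then $2^{-b}\omega(r)\le\omega(2r)\le C\omega(r)$, with $C=C(N,\lambda,\Lambda)$.
\end{lemme}

\begin{proof}
Only the second inequality is new. Let $r=1$. For $e\in\{e_1,e_N\}$, the function $w_e(x)=u(x)-u(x+e)$ is nonnegative in $B_9\cap\{x\cdot e>-1/2\}$. As $f$ is nondecreasing, $\M^-(D^2w_e)\le0$ there.

For $x\in B_1$ with $x_1,x_N>0$, \eqref{box} gives $u(x)-u(x+4e_1+4e_N)\ge\omega(2)$. Splitting this difference into eight steps, we find $e$ such that $w_e\ge\omega(2)/8$ on a subset of $B_7\cap\{x\cdot e\ge0\}$ of measure at least $c$. By the weak Harnack inequality, $w_e\ge c\,\omega(2)$ in $\overline B_1\cap\{x\cdot e\ge0\}$. This set contains a point where $u=m(1)$, and at that point $w_e\le\omega(1)$.
\end{proof}

A sequence $u_j\in\mathcal S(R_j,\epsilon_j)$ is \emph{admissible} if $R_j\to\infty$, $\epsilon_j\to0$, $m_j(1)=1$ and $m_j(2)=0$. By Lemmas \ref{super} and \ref{doubling}, along a subsequence $m_j$ converges locally uniformly in $(0,\infty)$ to a strictly decreasing function $m$. By \eqref{fbound} and convexity, we may assume that the nonlinearities $f_j$ converge locally uniformly in $I=(m(\infty),m(0^+))$, with locally bounded derivatives. Their limit, again called $f$, is nonnegative, nondecreasing and convex. By \eqref{box} and the interior estimates, we may also assume that $u_j\to v$ in $C^2_{loc}(Q)$, where
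$$F(D^2v)+f(v)=0 .$$
By monotonicity $m(r)=\inf_{B_r\cap Q}v$ and $I=v(Q)$. Hence $m$, $\omega$, $I$ and $f$ are determined by $v$, and we add the subscript $v$ when needed. They satisfy \eqref{fbound}, the concavity in Lemma \ref{super}(i), and Lemma \ref{doubling}.

Let $\K\subset C^2_{loc}(Q)$ be the set of all these limits. We call $v\in\K$ \emph{cylindrical} if $v_s\equiv0$ or $v_t\equiv0$.

\begin{lemme}\label{axes}
Let $u_j\to v$ be admissible, with $v_s\not\equiv0$. Then $u_j\to v$ in $C^2_{loc}(\{s>0\})$, and $v$ takes values in $I$ there. For every $R$ there is $c=c(v,R)>0$ such that $-\partial_su_j\ge cs$ in $B_R$ for large $j$. The same holds with $s$ and $t$ exchanged.
\end{lemme}

\begin{proof}
In $\{x_1>0\}$ the function $\phi_j=-\partial_1u_j$ is a nonnegative solution of the linearized equation, so $\M^-(D^2\phi_j)\le0$. It is bounded away from zero on some fixed ball. The usual barriers then give $\phi_j\ge cx_1$ in $B_R\cap\{x_1>0\}$.

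Apply Theorem \ref{grad} with $\phi_j$ near a point $s_0e_1$, $s_0>0$. We get $|\nabla u_j|\le-C\partial_1u_j$ in a fixed neighborhood, so $u_j$ is nondecreasing there in the direction $e_N-Ce_1$. For a small fixed $\delta>0$ and $(s,t)$ near $(s_0,0)$, this gives
$$u_j(s,t)\le u_j(s-C\delta,t+\delta)\le m_j(\delta).$$
The interior estimates now apply near $s_0e_1$.
\end{proof}

By a diagonal argument, $\K$ is compact, and the convergences and bounds just obtained for admissible sequences also hold for convergent sequences in $\K$. A noncylindrical $v\in\K$ belongs to $C^2(\R^N\setminus\{0\})$, and the functions
$$\xi=-v_s/s,\qquad\eta=-v_t/t$$
are continuous and positive in $\R^N\setminus\{0\}$. For such $v$ we define
$$\rho_1(s,t)=\sup_{0<\theta\le1}\frac{\xi(s,t)}{\xi(s,\theta t)},\qquad\rho_2=\frac\xi\eta,\qquad\rho_3=\frac\eta\xi .$$
Let $\Phi_i(v)$ be the supremum of $\rho_i$ on $Q\cap\{1\le|x|\le2\}$, and put $\Phi_i(v)=0$ if $v$ is cylindrical. These functions are lower semicontinuous on $\K$. The dilation
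$$Tv(x)=\frac{v(2x)-m_v(4)}{\omega_v(2)}$$
is a homeomorphism of $\K$. We say that $v\in\K$ is a \emph{recurrent singular limit} if:
\begin{itemize}
\item[(R1)] there is $\beta\le0$ such that $\log\omega_v(r)/\log r\to\beta$, both as $r\to0$ and as $r\to\infty$;
\item[(R2)] $v$ is a limit point of $T^jv$, both as $j\to+\infty$ and as $j\to-\infty$;
\item[(R3)] for each $i$, the inequality $\Phi_i(T^jv)\le\Phi_i(v)$ holds for infinitely many $j>0$ and for infinitely many $j<0$.
\end{itemize}

\begin{prop}\label{rec}
Let $\Omega$ be as in Theorem \ref{T1}. If $u^*$ is unbounded, then $\K$ contains a recurrent singular limit.
\end{prop}

\begin{proof}
Suppose first that for some $n\ge1$ one has $\omega_v(2^n)>4$ for all $v\in\K$. By compactness there are $R_0,\epsilon_0>0$ such that every $u\in\mathcal S(R,\epsilon)$ satisfies
$$\omega(r)\le\tfrac12\omega(2^nr)\qquad\hbox{whenever }\ R_0r\le R\ \hbox{ and }\ \epsilon r^2\le\epsilon_0\,\omega(r).$$
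Take $u$ from Lemma \ref{approx}, with $\mu\ge\mu^*/2$. By \eqref{fbound}, $\omega(r)\ge c\mu f(0)r^2$. So for small $\epsilon$ the inequality applies to all $r\le r_0=R/R_0$, and
$$\sup_\Omega u_{\mu'}=u_{\mu'}(0)\le u(0)=m(2r_0)+\sum_{i\ge0}\omega(2^{-i}r_0)\le Cm(2r_0).$$
By \eqref{fbound} and superlinearity, the right hand side is bounded independently of $\mu'$, $\mu$ and $\epsilon$. This contradicts the hypothesis.

Hence for each $n$ there is $v_n\in\K$ with
$$\sum_{j=0}^{n-1}\log\omega_{T^jv_n}(2)=\log\omega_{v_n}(2^n)\le\log4 .$$
Any weak limit $\mathbb P$ of the measures $\frac1n\sum_{j<n}\delta_{T^jv_n}$ is a $T$-invariant probability on $\K$, and $\int\log\omega_v(2)\,d\mathbb P\le0$. By Birkhoff's theorem, the forward and backward averages of $\log\omega_v(2)$ exist and agree almost everywhere. So (R1) holds on a set of positive measure. Property (R2) holds almost everywhere by Poincar\'e's recurrence theorem.

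For (R3), let $\underline\Phi_i=\liminf_{j\to+\infty}\Phi_i\circ T^j$. This function is invariant, and $\underline\Phi_i\le\Phi_i$ almost everywhere by recurrence. Where $\underline\Phi_i<\Phi_i$, the claim for $j>0$ is clear. Almost every point of the set $\{\underline\Phi_i=\Phi_i\}$ returns to that set infinitely often, and then the claim holds with equality. The case $j<0$ is identical.
\end{proof}

\subsection{Symmetry of recurrent limits}

The limit equation is not differentiable, so we need a viscosity form of its linearization.

\begin{lemme}\label{lin}
Let $v$ be a $C^2$ solution of $F(D^2v)+f(v)=0$, with $f$ convex on an open interval containing the range of $v$. Let $J=(Bx+e)\cdot\nabla v$, where $B$ is a matrix and $e\in\R^N$. If a smooth function $\psi$ touches $J$ from above at $x$, there are $A\in\mathcal A(D^2v(x))$ and $V\in[f'_-(v(x)),f'_+(v(x))]$ such that
$$\tr(AD^2\psi)+VJ\ge2\tr\big(h(D^2v)B\big)\qquad\hbox{at }x .$$
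If $\psi$ touches $J$ from below, the same holds with the opposite inequality.
\end{lemme}

\begin{proof}
Put $x_\delta=x+\delta(Bx+e)$, $J_\delta=(v(x_\delta)-v(x))/\delta$, $M=D^2v(x)$ and $M'=D^2v(x_\delta)$. Locally uniformly as $\delta\to0$, we have $J_\delta\to J$ and
$$D^2J_\delta=(M'-M)/\delta+B^TM+MB+o(1).$$
Since $F$ is convex or concave, $F(M')-F(M)=\tr(A_\delta(M'-M))$, where $A_\delta$ is a convex combination of an element of $\mathcal A(M)$ and an element of $\mathcal A(M')$. Therefore
$$\tr(A_\delta D^2J_\delta)+V_\delta J_\delta=2\tr(A_\delta MB)+o(1),$$
where $V_\delta$ is a slope of $f$ between $v(x)$ and $v(x_\delta)$. We make the contact strict, evaluate at the extremum points of $J_\delta-\psi$, and let $\delta\to0$.
\end{proof}

\begin{theo}\label{sym}
Every recurrent singular limit is radial or cylindrical.
\end{theo}

\begin{proof}
Assume that $v$ is neither.
\smallskip

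\noindent{\bf Step 1: consequences of recurrence.} The function $\xi$ associated with $T^jv$ is $4^j\xi(2^jx)/\omega(2^j)$. Hence (R1), (R2) and Lemma \ref{axes} give
\begin{equation}\label{ends}
\lim_{x\to0}\xi(x)=\infty,\qquad\liminf_{R\to\infty}\max_{\partial B_R}\xi=0,\qquad\lim_{|x|\to\infty}v(x)=\inf I .
\end{equation}
For the last limit, note that $\max_{\partial B_1}v<m(\delta)$ for some $\delta>0$. So $\max_{\partial B_R}v\le m(\delta R)$ along a sequence $R\to\infty$, and $v$ decreases along rays. We set $\xi(0)=\infty$. Then $\rho_1(s,t)=\max_{0\le t'\le t}\xi(s,t)/\xi(s,t')$ is continuous in $\R^N\setminus\{0\}$.

Next, \emph{$f$ is not affine near $\inf I$}. Otherwise (R2) would make $f$ affine on all of $I$. By \eqref{fbound} and Lemma \ref{doubling}, its slope is at most $f(m(r))/\omega(r)\le Cr^{-2}$ for every $r$, and $f(m(r))\to0$ as $r\to\infty$ by (R1). Thus $f\equiv0$. But a nonconstant solution of $F(D^2v)=0$ in $\R^N\setminus\{0\}$, bounded below in $B_1$ and bounded above outside $B_1$, is a multiple of the fundamental solution plus a constant \cite[Theorem 3]{ASS}. So $v$ would be radial.

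Finally, suppose that $\sup\rho_i>1$ for some $i$. Then there is an open set $\OO$ such that
\begin{equation}\label{O}
\begin{array}{c}
\rho_i\hbox{ attains its maximum $H>1$ over }\OO,\hbox{ and either }\OO=\R^N\setminus\{0\},\\
\hbox{or }\OO=\{r_1<|x|<r_2\}\hbox{ with }0<r_1<r_2<\infty\hbox{ and }\rho_i<H\hbox{ on }\partial\OO .
\end{array}
\end{equation}
Indeed, take a closed dyadic shell on which $\max\rho_i=H_0>1$. If $H_0=\sup\rho_i$, we are in the first case. Otherwise, by (R3), a point where $\rho_i>H_0$ lies between two shells on which $\rho_i\le H_0$, and we are in the second case.
\smallskip

\noindent{\bf Step 2: $v_{st}\ge0$.} It suffices to show $\rho_1\le1$. If this fails, take $\OO$ and $H$ as in \eqref{O}. Call $(s,t,t')$ a \emph{contact} if $(s,t)\in\OO$, $0\le t'<t$ and $\xi(s,t)=H\xi(s,t')$. Its \emph{range} is the interval $[v(s,t),v(s,t')]$. We claim that contacts propagate:
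\begin{quote}
for each contact $(s_0,t_0,t_0')$ there is a contact with $s>s_0$ such that $f$ is affine on its range and the two ranges have a common interior point.
\end{quote}

Consider the connected component of $\{t:\xi(s_0,t)=\xi(s_0,t_0)\}$ which contains $t_0$. It lies above $t_0'$ and it is bounded, by \eqref{ends}. The corresponding points $(s_0,t)$ stay in $\OO$, because $\rho_1\ge H$ at them. Near this component, $\xi(s_0,\cdot)\le\xi(s_0,t_0)$. We can therefore enclose it in a slightly larger interval $[t_1,t_2]$, with $t_1>t_0'$ and $\{s_0\}\times[t_1,t_2]\subset\OO$, such that
$$\xi(s_0,t_0')<\xi(s_0,t_i)<\xi(s_0,t_0),\qquad i=1,2 .$$
For $s>0$ close to $s_0$, put
$$P^+(s)=s\max_{t_1\le t\le t_2}\xi(s,t),\qquad P^-(s)=s\min_{0\le t'\le t_1}\xi(s,t'),\qquad E=HP^--P^+ .$$
These functions are locally Lipschitz, $E\ge0$, and $E(s)/s\to0$ as $s\to s_0$. The extremum points $t(s)$ and $t'(s)$ stay away from $t_1$ and $t_2$.

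Let $\psi$ touch $P^+$ from above at $s$. Then $x_1\psi(|x'|)/|x'|$ touches $-\partial_1v=x_1\xi$ from above at the point $se_1+t(s)e_N$. There $v_{st}=0$. So $D^2v$ is diagonal, and its first $k$ entries are $-\psi',-\psi/s,\dots,-\psi/s$. Lemma \ref{lin} gives
$$a\psi''+a_-(k-1)(\psi/s)'+V^+\psi\ge0,\qquad V^+=f'_+\big(v(s,t(s))\big),$$
where $a\in[\lambda,\Lambda]$, and $a=\hat h'(\psi')$ if $\psi'\ne0$. In particular $P^+$ is locally semiconvex. In the same way, $P^-$ is locally semiconcave and satisfies the opposite inequality, with $V^-=f'_-(v(s,t'(s)))$ in place of $V^+$. This includes the case $t'(s)=0$. Since $f$ is convex and nondecreasing, $V^-\ge V^+\ge0$.

Introduce the fluxes
$$\Gamma^\pm=\hat h\big((P^\pm)'\big)+a_-(k-1)P^\pm/s,\qquad\Gamma=H\Gamma^--\Gamma^+ .$$
We use the two inequalities at the points of twice differentiability, recalling that $(P^\pm)''=0$ almost everywhere on $\{(P^\pm)'=0\}$. This gives
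\begin{equation}\label{flux}
\Gamma'\le-(V^--V^+)P^+\le0\qquad\hbox{almost everywhere.}
\end{equation}
The singular part of $\Gamma'$ is nonpositive, by semiconvexity and semiconcavity. So $\Gamma$ is nonincreasing. On the other hand,
$$\Gamma=a(s)E'+a_-(k-1)E/s,\qquad\hbox{with }\lambda\le a(s)\le\Lambda .$$
Suppose $\Gamma(s_0^+)>0$. If $s_0>0$, then $E'>0$ just to the left of $s_0$, which contradicts $E\ge0=E(s_0)$. If $s_0=0$, then $E'\ge c>0$ near zero, which contradicts $E=o(s)$. Hence $\Gamma\le0$ to the right of $s_0$. There $E'\le0$, so that $E\equiv0$ and $\Gamma\equiv0$.

Thus $(s,t(s),t'(s))$ is a contact for $s>s_0$ close to $s_0$. By \eqref{flux}, $V^+=V^-$ for almost every such $s$, and then $f$ is affine on its range. Both this range and the range of $(s_0,t_0,t_0')$ contain $v(s_0,t_1)$ in their interior. The claim is proved.

By the claim there is a contact, with first coordinate $s_1>0$, on whose range $f$ is affine. Let $I_0\subset I$ be the maximal interval containing this range on which $f$ is affine. By Step 1, $\inf I_0>\inf I$. By \eqref{ends} and \eqref{O}, the contacts with $s\ge s_1$ and with range in $I_0$ then form a compact set. Apply the claim to one of them with largest $s$. The new contact has larger $s$, and its range lies in $I_0$. This is a contradiction.
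\smallskip

\noindent{\bf Step 3: $\xi=\eta$.} Suppose $\sup\rho_2>1$, and take $\OO$ and $H$ as in \eqref{O}. The function
$$J=x_N\partial_1v-Hx_1\partial_Nv=x_1x_N(H\eta-\xi)$$
is nonnegative in the connected set $\mathcal W=\OO\cap\{x_1>0,\,x_N>0\}$. For this $J$, the right hand side in Lemma \ref{lin} is
$$2(1-H)\,h(D^2v)_{1N}=2(1-H)\,a\,v_{st}\,\frac{x_1x_N}{st},\qquad\hbox{with }\lambda\le a\le\Lambda .$$
Indeed, $D^2v$ preserves the plane spanned by $(x',0)$ and $(0,x'')$. On that plane $h(D^2v)=aD^2v+a'I$, where $a$ is the slope of $h$ between the two eigenvalues. The other eigenspaces do not contribute to the entry $(1,N)$.

By Step 2 this right hand side is nonpositive. Hence $\M^-(D^2J)\le0$ in $\mathcal W$, in the viscosity sense. Let $\rho_2=H$ at the point $se_1+te_N\in\OO$. Either this point lies in $\mathcal W$, or it lies on a flat part of $\partial\mathcal W$ and $\nabla J$ vanishes there. The strong maximum principle or Hopf's lemma gives $J\equiv0$ in $\mathcal W$. Then $\rho_2\equiv H$ in $\OO$, which forces $\OO=\R^N\setminus\{0\}$. Lemma \ref{lin} with $\psi=0$ now gives $v_{st}\equiv0$. So $\xi$ does not depend on $t$, contrary to the first limit in \eqref{ends}.

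Hence $\rho_2\le1$. The same argument with $J=x_1x_N(H\xi-\eta)$ gives $\rho_3\le1$. Thus $\xi=\eta$ and $v$ is radial, a contradiction.
\end{proof}

\subsection{Instability of the symmetric limits}

Let $v$ be a recurrent singular limit. By Theorem \ref{sym} we can write $x=(y,z)\in\R^\ell\times\R^{N-\ell}$, with $\ell\in\{k,N-k,N\}$, in such a way that $v=m_v(r)$ for $r=|y|$. By Lemma \ref{axes}, an admissible sequence $u_j\to v$ converges in $C^2_{loc}(\{y\ne0\})$.

Put $p=-v'$ and $\sigma=rp'/p$. By concavity and doubling, $rp(r)$ is comparable to $\omega(r)$. The equation reads
\begin{equation}\label{ode}
\hat h(\sigma)+a_-(\ell-1)=rf(v)/p .
\end{equation}
By \eqref{fbound}, $\sigma$ is bounded. We regard it as a function of $\theta=\log r$. By (R1),
\begin{equation}\label{mean}
\lim_{\theta\to\infty}\frac1\theta\int_0^\theta\sigma=\beta-1\le-1 .
\end{equation}
In particular $\ell\ge2$, since for $\ell=1$ equation \eqref{ode} gives $\sigma\ge0$. For $A\in\mathcal A(D^2v(x))$, let $A_{rr}$ be its entry in the direction $(y/r,0)$, and set
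$$d(A)=a_-(\ell-1)/A_{rr}\ge d_0:=\lambda/\Lambda .$$

\begin{prop}\label{nine}
The supremum $d_1$ of $d(A)$, over all $x$ with $y\ne0$ and all $A\in\mathcal A(D^2v(x))$, is at least $9$.
\end{prop}

\begin{proof}
Assume $d_1<9$, and put
$$\mathcal R(\tau,\theta)=\min_{d_0\le d\le d_1}\left\{\tau^2-(d-1+2\sigma(\theta))\tau+d\right\}.$$
Choose $\delta>0$ such that $\mathcal R\ge d_0/2$ for $|\tau|\le\delta$, and $(\sqrt d-1)^2\le4-2\delta$ on $[d_0,d_1]$. For $\theta\ge0$, solve $\tau'=\mathcal R(\tau,\theta)-\delta\tau$ with $\tau(0)=\delta$. Since $\tau+d/\tau\ge2\sqrt d$, we have
$$(\log\tau)'\ge\delta-2-2\sigma .$$
By \eqref{mean}, $\tau$ is unbounded. As $\tau'=\tau^2+O(1+\tau)$, it blows up at some $\theta_1>0$, and $\int_0^{\theta_1}\tau=\infty$. Using $\mathcal R\ge d_0/2$, we extend $\tau$ to $\theta<0$ as a $C^1$ function with $|\tau|\le\delta$, equal to $-\delta$ near $-\infty$, and such that
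\begin{equation}\label{ric}
\mathcal R(\tau,\theta)-\tau'\ge c\,(1+|\tau|)\qquad\hbox{for all }\theta<\theta_1 .
\end{equation}
For $0<r<r_1=e^{\theta_1}$ and a large constant $R$, set
$$w=-\int_0^{\log r}\tau\,d\theta-b\log(1+|z|^2/R^2).$$
The last term is absent if $\ell=N$. We have $w\to-\infty$ as $r\to0$ and as $r\to r_1$.

Let $\phi_j$ satisfy \eqref{stab} for $u_j$, with $\min_{\overline B_1}\phi_j=1$. Lemma \ref{super}(i) gives $\phi_j\ge c(1+|x|)^{-b}$ in $B_{R_j/2}$. We apply Theorem \ref{grad} in the balls of radius $r_1$ centered at the points $(0,z)$. Since $v$ does not depend on $z$ and $u_j$ is monotone, there is $C$ such that, for every $Z$ and all $j\ge j(Z)$,
$$|\nabla u_j|/\phi_j\le C(1+|z|)^b\qquad\hbox{for }r\le r_1,\ |z|\le Z .$$
By the weak Harnack inequality, $|\nabla u_j|/\phi_j\ge c$ at some point of $B_1\cap\{r>1/2\}$. It follows that, for fixed $R$ and large $j$, the function $\log(|\nabla u_j|/\phi_j)+w$ has a local maximum in a fixed compact subset of $\{0<r<r_1\}$.

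We pass to the limit in \eqref{touch} at these points. The limit matrix $A$ belongs to $\mathcal A(D^2v)$. So it acts as multiplication by $a_-$ on the $\ell-1$ directions of $\R^\ell$ orthogonal to $y$. With $d=d(A)$ we obtain
$$\frac{A_{rr}}{r^2}\left(\tau^2-(d-1+2\sigma)\tau+d-\tau'\right)\le\frac{C(1+|\tau|)}{Rr}+\frac C{R^2},$$
where $C$ does not depend on $R$. Since $r<r_1$, this contradicts \eqref{ric} for $R$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $u^*$ is unbounded, Proposition \ref{rec} provides a recurrent singular limit. Since $A_{rr}\ge\lambda$, we have $d_1\le a_-(N-1)/\lambda$. This bound equals $\tilde N_--1$ in case (i) and $N-1$ in case (ii). In both cases it is less than $9$, contrary to Proposition \ref{nine}.
\end{proof}

\section{The case $f(u)=e^u$: proof of Theorem \ref{T2}}

\begin{proof}[Proof of (i)]
By Theorem \ref{T1}, only $F=\M^+$ has to be considered. We repeat Section 2, allowing in $\mathcal S(R,\epsilon)$ only nonlinearities $ce^{\gamma u}$ with $c,\gamma>0$. This class is preserved by mollification and rescaling. If $u^*$ is unbounded, we obtain a recurrent singular limit $v=v(r)$ whose nonlinearity is $ce^{\gamma v}$, with $c,\gamma\ge0$. It is enough to show that $v''>0$. Indeed, then $A_{rr}=\Lambda$, and
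$$d_1=d_*:=\lambda(\ell-1)/\Lambda\le\tilde N_+-1<9,$$
contrary to Proposition \ref{nine}.

If $c=0$, then \eqref{ode} gives $\sigma=-d_*$, so $v''>0$. Let $c>0$. Then $\gamma>0$, because $f(v(r))\to0$ at infinity. The functions $X=\gamma rp$ and $Y=\gamma r^2f(v)$ of the variable $\theta$ solve the autonomous system
$$X'=(1+\sigma)X=X+\hat h^{-1}\big(Y-\lambda(\ell-1)X\big),\qquad(\log Y)'=2-X .$$
Their orbit is recurrent by (R2). By the Poincar\'e--Bendixson theory it is stationary or periodic. If $d_*\le1$, then \eqref{ode} gives $\sigma>-1$ and $X'>0$, which is impossible. If $d_*>1$, the vector field has divergence at most $1-d_*<0$ almost everywhere in the variables $(X,\log Y)$, so there are no nonconstant periodic orbits. Hence the orbit is stationary, $\sigma=-1$, and $v''>0$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $U$ be the radial $C^2$ solution of $F(D^2U)+e^U=0$ with $U(0)=0$. It is uniquely determined, since near the origin it is concave and solves $a_-\Delta U+e^U=0$. The solutions of \eqref{P} in the unit ball are radial \cite{DS}. They are therefore the functions $U(\rho r)-U(\rho)$, with $\mu=\rho^2e^{U(\rho)}$.

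Put $d=\tilde N_\pm-1\ge9$, $K=a_-/a_+$, $X=-rU'$ and $Y=r^2e^U/a_+$. In the variable $\theta=\log r$,
$$Y'=(2-X)Y,\qquad X'=\left\{\begin{array}{ll}X+Y-dX&\hbox{ if }Y\le dX\\ X+(Y-dX)/K&\hbox{ if }Y\ge dX .\end{array}\right.$$
We claim that $X<2$ for all $\theta$ and that $Y$ is bounded. Let $\Theta=2d-10+4X-Y$. As long as $X\le2$, $\Theta\ge0$ and
\begin{equation}\label{X}
X'\ge X+Y-dX,
\end{equation}
we have $Y\le2(d-1)\le4(d-5)$, and so
$$\Theta'\ge(2-X)\big(4(d-5)-Y\big)-4\Theta\ge-4\Theta .$$
Moreover, $X'=-\Theta<0$ when $X=2$ and $\Theta>0$. Thus the orbit cannot leave the region $\{X<2,\ \Theta>0\}$ while \eqref{X} holds. For $\M^+$ we have $K\le1$, so \eqref{X} always holds. The orbit starts from the origin, which lies in that region, and the claim follows.

For $\M^-$ we must first examine the initial phase, in which $Y>dX$. There $W=N-Y/(KX)$ satisfies $W<1$, $W(-\infty)=0$, and
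$$X'=X(2-W),\qquad W'=(N-W)(X-W).$$
Let $W_0(X)=\frac35X+\frac1{64}X^2$, so that $W_0(8/5)=1$. A computation gives
$$(3-W_0)(X-W_0)-X(2-W_0)\frac{dW_0}{dX}=\frac{17}{1600}X^2+\frac1{32}X^3+\frac3{4096}X^4>0 .$$
For $X\le8/5$, the expression $(N-W)(X-W)-X(2-W)\,dW_0/dX$ is decreasing in $W\le1$. Since $N\ge3$, the function $W-W_0(X)$ therefore has positive derivative wherever it is nonpositive. It tends to zero at $-\infty$, so it is positive. Hence the initial phase ends, with $W=1$, at a point where $X<8/5$. There $W'\ge0$, so $X\ge1$, and
$$Y=dX\ge d,\qquad\Theta>2d-10-\tfrac85(d-4)\ge0 .$$
Afterwards $Y>d$ as long as $X<2$. On the line $Y=dX$ we then have $(Y-dX)'=dX(1-X)<0$. So the orbit stays in $\{Y\le dX\}$, where \eqref{X} holds, and the claim follows again.

Thus $Y$ is strictly increasing and bounded. Problem \eqref{P} has exactly one solution for each $\mu<\mu^*=a_+Y(\infty)$, and $\mu\uparrow\mu^*$ corresponds to $\rho\to\infty$. Since $2-X>0$ is integrable at $+\infty$,
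$$u^*(r)=\lim_{\rho\to\infty}\int_{\log(\rho r)}^{\log\rho}X\,d\theta=-2\log r .$$
\end{proof}

\section{The case of ellipticity ratio near one: proof of Theorem \ref{T3}}

We may assume $\lambda=1$. If $\Lambda$ is close to one, solutions of \eqref{P} satisfy interior $C^{2,\alpha}$ estimates \cite{BW}. In particular $u_{\mu'}\to u_\mu$ in $C^2_{loc}(\Omega)$ as $\mu'\uparrow\mu$.

We use the following result of \cite[Theorem 1.2 and Section 4]{CFRS}. Let $N\le9$, and let $\bar f:\R\to[0,\infty]$ be lower semicontinuous, nondecreasing and convex. Let $v\in H^1_{loc}(\R^N)$ solve $-\Delta v=\bar f(v)$ weakly, with $\bar f(v)\in L^1_{loc}$, and assume that
\begin{equation}\label{ineq}
\int\bar f'_-(v)\,\psi^2\le\int|\nabla\psi|^2\qquad\hbox{for all }\psi\in C_c^\infty(\R^N).
\end{equation}
Then, for dimensional constants $\alpha_0\in(0,1)$ and $C$,
\begin{equation}\label{cfrs}
[v]_{C^{\alpha_0}(B_{R/2})}\le CR^{-N-\alpha_0}\|v\|_{L^1(B_R)}\qquad\hbox{for all }R>0 .
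\end{equation}

\begin{prop}\label{harn}
Let $N\le9$. There are $\delta,C>0$, depending only on $N$, such that if $\Lambda\le1+\delta$, $B_6\subset\Omega$ and $\mu<\mu^*$, then $\sup_{B_{1/2}}u_\mu\le C\min_{\overline B_1}u_\mu$.
\end{prop}

\begin{proof}
Changing $f$, we may assume that $u=u_\mu$ has minimum $1$ on $\overline B_1$. Let $\alpha=\alpha_0/2$, $d_{xy}=1-\max\{|x|,|y|\}$ and
$$S=\sup_{x,y\in B_1}d_{xy}^{\alpha+b}\,\frac{|u(x)-u(y)|}{|x-y|^\alpha}.$$
It suffices to bound $S$, and we argue by scaling as in \cite{S}. Suppose that $\Lambda_j\to1$ and $S_j\to\infty$. Take $x_j,y_j$ realizing at least $S_j/2$, and put $d_j=d_{x_jy_j}$ and $r_j=|x_j-y_j|$. For $0<\theta\le1/2$, Lemma \ref{super}(i) gives
$$0\le u_j(x_j),\ u_j(y_j)\le C(\theta d_j)^{-b}+CS_jd_j^{-b}\theta^\alpha .$$
Hence $(r_j/d_j)^\alpha\le C\theta^{-b}/S_j+C\theta^\alpha$, and so $r_j/d_j\to0$. Along a subsequence, the functions
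$$v_j(x)=\frac{u_j(x_j+r_jx)-u_j(x_j)}{|u_j(y_j)-u_j(x_j)|}$$
converge locally uniformly to a nonconstant function $v$ with $|v(x)|\le2|x|^\alpha$. We will show that \eqref{cfrs} applies to $v$, which gives a contradiction as $R\to\infty$.

We have $F_j(D^2v_j)+f_j(v_j)=0$, where we extend the rescaled nonlinearities $f_j$ by constants to the left. Let $\bar\tau=\sup v\le\infty$. By Lemma \ref{super}(ii), $f_j(\tau)$ is bounded for each $\tau<\bar\tau$. So we may assume $f_j\to\bar f$ locally uniformly in $(-\infty,\bar\tau)$. If $\bar\tau<\infty$, put $\bar f(\bar\tau)=\bar f(\bar\tau^-)$ and $\bar f=\infty$ on $(\bar\tau,\infty)$. In the limit, $-\Delta v\ge\bar f(\min\{v,\tau\})$ for all $\tau<\bar\tau$. Thus $-\Delta v\ge\bar f(v)$, and $\bar f(v)\in L^1_{loc}$. Being continuous and superharmonic, $v$ belongs to $H^1_{loc}$.

\emph{Stability.} Let $\tilde v_j<v_j$ be the same rescaling of the minimal solution with a slightly smaller parameter. Let $\phi_j$ be the multiple of $v_j-\tilde v_j$ with minimum $1$ on $\overline B_1$. By the mean value theorem for Lipschitz functions,
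$$F_j(D^2v_j)-F_j(D^2\tilde v_j)=\tr\big(A_jD^2(v_j-\tilde v_j)\big),$$
where $A_j(x)$ is a generalized gradient of $F_j$ at an intermediate matrix $M$. We have $I\le A_j\le\Lambda_jI$, and $\tr(A_jM)=F_j(M)$ by homogeneity. Put $V_j=(f_j)'_+(\tilde v_j)$. Taking the two parameters close enough, we obtain $|v_j-\tilde v_j|\le1/j$ and
\begin{equation}\label{two}
\tr(A_jD^2\phi_j)+V_j\phi_j\le0,\qquad\tr(A_jD^2v_j)\ge-f_j(\tilde v_j)-1/j
\end{equation}
on balls exhausting $\R^N$.

Let $\phi$ be the lower relaxed limit of $\phi_j$. It is finite somewhere, and it is locally bounded away from zero by Lemma \ref{super}(i). By convexity, the lower relaxed limit of $V_j$ is at least $\bar f'_-(v)$. So $\phi$ is superharmonic, $\log\phi\in L^1_{loc}$, and $\Delta\phi+\bar f'_-(v)\phi\le0$ in the viscosity sense.

Let $V\le\bar f'_-(v)$ be smooth. In any ball, a multiple of the first Dirichlet eigenfunction of $-\Delta-V$ touches $\phi$ from below. Hence the first eigenvalue is nonnegative. Since $\bar f'_-(v)$ is lower semicontinuous, \eqref{ineq} follows by monotone convergence.

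\emph{The equation.} It remains to show that $-\Delta v\le\bar f(v)$, which is clear if $\bar\tau=\infty$. Otherwise, fix $\epsilon>0$. On compact sets and for large $j$, convexity gives
$$f_j(\tilde v_j)\le f_j(\min\{\tilde v_j,\bar\tau-\epsilon\})+2\epsilon V_j .$$
Together with \eqref{two}, this yields
$$\tr\big(A_jD^2(v_j-2\epsilon\log\phi_j)\big)\ge-f_j(\min\{\tilde v_j,\bar\tau-\epsilon\})-1/j .$$
Hence $-\Delta(v-2\epsilon\log\phi)\le\bar f(\min\{v,\bar\tau-\epsilon\})$ in the viscosity sense, and therefore in distributions. Letting $\epsilon\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
As noted after \eqref{fbound}, the infimum of $u_\mu$ on each ball stays bounded as $\mu\uparrow\mu^*$. After translation and scaling, Proposition \ref{harn} shows that $u^*$ is locally bounded.

Suppose now that $\Omega$ is convex and $C^1$. Then there is $\rho>0$ such that every cap of $\Omega$ of height less than $\rho$ is reflected into $\Omega$. If $F$ is rotationally invariant, the moving plane method \cite{BN,DS} shows that $u_\mu$ is strictly monotone in each such cap, in the direction normal to its base. So $u_\mu$ attains its maximum at distance at least $\rho$ from $\partial\Omega$, and $u^*$ is bounded.
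\end{proof}

\end{document}
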